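\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gtau}{\mathcal{G}^{\tau}}
\newcommand{\Gzero}{\mathcal{G}^{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[A short proof for projective stabilizations]{A short proof of the loop decomposition of manifolds stabilized by projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Theriault decomposed the based loop space of the connected sum of a closed manifold with a complex or quaternionic projective space. We give a short elementary proof, which covers arbitrary fundamental groups and the later refinement of the primes to be inverted. It rests on one explicit map, from the untwisted gyration of the manifold to a sphere bundle over the connected sum, built from a self-map of a sphere whose degree kills the twisting. The same map gives their decomposition for twisted gyrations.
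\end{abstract}

\maketitle

\section{Introduction}

Manifolds often become easier to classify once connected sums with a fixed manifold are allowed. Kreck \cite{K} developed this idea for products of spheres, and Kasprowski, Powell and Teichner \cite{KPT} pursued it for the complex projective plane. Connected sums with projective spaces also arise in complex geometry, as blow-ups at a point. Their homotopy theory was taken up by Huang and Theriault \cite{HT1}, who expressed the based loop space of such a connected sum as a product of three factors. The purpose of this paper is to give a short proof of that theorem, and of the theorem on surgery from which they derived it.

Let $N$ be a connected closed $n$-manifold and let $N_0$ be the complement of a small open disc. Identify $\partial N_0$ with the unit sphere $S=S^{n-1}$, and write $F$ for the homotopy fibre of the inclusion $S\to N_0$. For $k\geq 2$ and a map $\tau\colon S^{k-1}\to O(n)$, the \emph{gyration} $\Gtau(N)$ is formed by attaching $S\times D^k$ to $N_0\times S^{k-1}$ along the map $(x,t)\mapsto(\tau(t)x,t)$ on $S\times S^{k-1}$. The case $k=2$ goes back to Gonz\'alez-Acu\~na \cite{GA} and Duan \cite{D}. For trivial $\tau$ the gyration is the subspace
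\[
\Gzero(N)=(N_0\times S^{k-1})\cup(S\times D^k)\subset N_0\times D^k .
\]

As $N$ may have any fundamental group, we make the meaning of localization explicit. For an integer $d\geq1$, call a map of connected spaces a \emph{$\Z[1/d]$-equivalence} if it induces isomorphisms on $\pi_1$ and on $\pi_i\otimes\Z[1/d]$ for all $i\geq2$. If $d=1$ it is a homotopy equivalence. In general it becomes one under the localization that keeps $\pi_1$ and inverts $d$ in the higher homotopy groups, and also under the usual localization if the spaces are nilpotent. Loop spaces are localized in the usual way, one component at a time.

Let $j_k$ be the order of the image of the stable $J$-homomorphism $\pi_{k-1}(O)\to\pi^s_{k-1}$, and let $\mathcal P_k$ be the set of its prime divisors. The first result is \cite[Theorem 1.1]{HT1}.

\begin{theorem}\label{gyr}
Let $N$ be a connected closed $n$-manifold, where $n\geq k+2\geq4$. There is a homotopy fibration $\Sigma^kF\to\Gzero(N)\to N_0$ with a section, and
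\[
\Omega\Gzero(N)\simeq\Omega N_0\times\Omega\Sigma^kF .
\]
For every $\tau$ there is a $\Z[1/j_k]$-equivalence $\Gzero(N)\to\Gtau(N)$. Hence, after localization away from $\mathcal P_k$, the fibration and the decomposition hold with $\Gtau(N)$ in place of $\Gzero(N)$.
\end{theorem}

The second result is the main theorem, \cite[Theorem 1.2]{HT1}, in the sharper form later obtained in \cite[Theorem 1.9]{HT2} and \cite[Theorem 1.4]{HT3}.

\begin{theorem}\label{main}
Let $(\F,k,e)$ be $(\mathbb C,2,2)$ or $(\mathbb H,4,24)$. Let $N$ be a connected closed smooth manifold of dimension $km$, where $m\geq2$, and put $d=e/\gcd(e,m)$. There is a map
\[
S^{k-1}\times\Omega N_0\times\Omega\Sigma^kF\longrightarrow\Omega(N\#\F P^m)
\]
that is a homotopy equivalence after localization away from the primes dividing $d$. In particular, it is a homotopy equivalence
\begin{itemize}
\item integrally, if $\F=\mathbb C$ and $m$ is even;
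\item away from $2$, if $\F=\mathbb C$ and $m$ is odd;
\item away from $2$ and $3$ if $\F=\mathbb H$, and integrally if also $24$ divides $m$.
\end{itemize}
\end{theorem}

The map is constructed before any localization takes place, so nilpotence plays no role. The connected sum in the following example is not nilpotent.

\begin{example}\label{ex}
Away from the primes dividing $d$,
\[
\Omega(\mathbb RP^{km}\#\F P^m)\simeq \Z/2\times S^{k-1}\times\Omega S^{km-1}\times\Omega S^k .
\]
\end{example}

We now compare with the three earlier proofs, all due to Huang and Theriault. The one in \cite{HT1} identifies a sphere bundle over $N\#\F P^m$ with a gyration by an embedding and isotopy argument, and then applies the $J$-homomorphism and Mather's Cube Lemma. Its integral case needs a theorem of Duan on circle bundles over non-spin manifolds. The proof in \cite{HT2} is the closest to ours. Two applications of the Cube Lemma reduce the theorem to the condition that the scalar action on $S$ be homotopic in $N_0$ to a projection, and a separate study of homotopy actions decides when this holds. In \cite{HT3} the bundle is identified with a homotopy gyration by a cube over $\F P^\infty$, and its framing is analysed using half-smash products and the $J$-homomorphism. Chenery and Theriault \cite{CT} have since treated more general sphere fibrations over simply connected connected sums.

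We keep the plan common to these proofs: split off $S^{k-1}$ by a bundle, as in \cite{D}, and recognize $\Sigma^kF$ as a join. The simplification has three sources.
\begin{itemize}
\item The twisting is removed by a degree $d$ self-map of $S^{k-1}$. This gives an explicit integral map out of $\Gzero(N)$, so no retraction onto $N_0$ has to be built in a localized category.
\item The twisting is never identified. Scalar multiplication on $\F^m$ is a product of $m$ conjugate rotations, so its class is divisible by $m$ in a group of order $e$. This settles the integral and local cases together.
\item Both the bundle and the homotopy fibre are written down as spaces. There are no homotopy commutative cubes, and so no induced maps of fibres to identify.
\end{itemize}
Apart from textbook homotopy theory, the proof of Theorem \ref{main} uses only the values $\pi_1^s\cong\Z/2$ and $\pi_3^s\cong\Z/24$ \cite{T}.

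Section \ref{sec:gyr} constructs the map out of $\Gzero(N)$ and proves Theorem \ref{gyr}. Section \ref{sec:bundle} describes the bundle, and Section \ref{sec:proof} deduces Theorem \ref{main} and Example \ref{ex}.

\section{A loop decomposition of a gyration}\label{sec:gyr}

Throughout this section $n\geq k+2\geq4$, and the identification of $\partial N_0$ with $S$ is arbitrary. All spaces that occur have the homotopy type of $CW$-complexes \cite{M}. We use three standard facts.
\begin{itemize}
\item[(A)] If $B\subset C$ is a closed cofibration, $u\colon B\to V$ is a map and $v\colon V\to V'$ is a homotopy equivalence, then $C\cup_uV\to C\cup_{vu}V'$ is a homotopy equivalence \cite[Section 7.5]{B}.
\item[(B)] Let $U\to V\to W$ be a homotopy fibration of connected spaces. If $V\to W$ has a section then $\Omega V\simeq\Omega W\times\Omega U$. If $U\to V$ is null homotopic then $\Omega W\simeq U\times\Omega V$.
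\item[(C)] A map of simply connected spaces that induces an isomorphism on $H_*(-;\Z[1/d])$ induces one on $\pi_*\otimes\Z[1/d]$. This is Serre's form of the Whitehead theorem, and it needs no finiteness hypothesis \cite[Section 9.6]{Spa}.
\end{itemize}

The untwisted gyration is handled by the classical calculation of a homotopy fibre as a join; compare \cite{Ga,Spi}.

\begin{lemma}\label{join}
The projection $\Gzero(N)\to N_0$ has a section, and its homotopy fibre is $\Sigma^kF$. Hence $\Omega\Gzero(N)\simeq\Omega N_0\times\Omega\Sigma^kF$.
\end{lemma}

\begin{proof}
A section is $x\mapsto(x,*)$, where $*$ is the basepoint of $S^{k-1}$. Let $P$ be the contractible space of paths in $N_0$ that start at the basepoint, so that $F\subset P$ is the closed subspace of paths ending in $S$. The homotopy fibre of the projection is its pullback along the endpoint map $P\to N_0$, namely
\[
(P\times S^{k-1})\cup(F\times D^k)\subset P\times D^k .
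\]
This is $F\times D^k$ attached to $P\times S^{k-1}$ along $F\times S^{k-1}$. By (A) we may replace $P\times S^{k-1}$ by $S^{k-1}$. The result is the join $F*S^{k-1}\simeq\Sigma^kF$. Now apply (B).
\end{proof}

For a map $\tau\colon S^{k-1}\to O(n)$, let $E_\tau$ be the space obtained by attaching $N_0\times S^{k-1}$ to $S$ along
\[
S\times S^{k-1}\longrightarrow S,\qquad (x,t)\mapsto\tau(t)x .
\]
Regard $O(n)$ as a subspace of the space $\Map(S,S)$ of unbased self-maps of $S$, and write $[\tau]$ for the class of $\tau$ in $\pi_{k-1}(\Map(S,S),\tau(*))$.

\begin{proposition}\label{untwist}
If $d\geq1$ and $d[\tau]=0$, then there is a $\Z[1/d]$-equivalence $\varphi\colon\Gzero(N)\to E_\tau$.
\end{proposition}

\begin{proof}
Let $w\colon S^{k-1}\to S^{k-1}$ be a based map of degree $d$. As $[\tau\circ w]=d[\tau]=0$, the map $(x,t)\mapsto\tau(w(t))x$ extends to a map $h\colon S\times D^k\to S$. Define
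\[
\varphi=(1\times w)\cup h\colon\ (N_0\times S^{k-1})\cup(S\times D^k)\longrightarrow E_\tau .
\]
The two formulas agree on $S\times S^{k-1}$ by the definition of $E_\tau$. Note that $h$ is a homotopy equivalence, since it restricts to the homeomorphism $\tau(*)$ on $S\times\{*\}$.

As $S$ is simply connected, van Kampen's theorem shows that the maps from $N_0\times\{*\}$ to $\Gzero(N)$ and to $E_\tau$ induce isomorphisms on $\pi_1$. Therefore so does $\varphi$. Let $\widetilde N_0$ be the universal cover of $N_0$. The preimage $\widetilde S$ of $S$ is a disjoint union of copies of $S$. Repeating the constructions with $(\widetilde N_0,\widetilde S)$ in place of $(N_0,S)$, and using $\tau$ and $h$ on each copy, gives the universal covers of $\Gzero(N)$ and $E_\tau$ and a lift
\[
\widetilde\varphi\colon(\widetilde{\mathcal G},\,\widetilde S\times D^k)\longrightarrow(\widetilde E,\,\widetilde S).
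\]
On the subspaces, $\widetilde\varphi$ is a disjoint union of copies of $h$, so it is a homotopy equivalence. By excision and the K\"unneth formula, the map it induces on relative homology is
\[
1\otimes w_*\colon H_*(\widetilde N_0,\widetilde S)\otimes H_*(S^{k-1})\longrightarrow H_*(\widetilde N_0,\widetilde S)\otimes H_*(S^{k-1}),
\]
which is an isomorphism once $d$ is inverted. By the five lemma, $\widetilde{\mathcal G}\to\widetilde E$ induces an isomorphism on $H_*(-;\Z[1/d])$, and (C) completes the proof.
\end{proof}

The group containing $[\tau]$ is well known.

\begin{lemma}\label{stem}
For any basepoint, $\pi_{k-1}(\Map(S,S))\cong\pi^s_{k-1}$.
\end{lemma}

\begin{proof}
Evaluation at a point is a fibration $\Map(S,S)\to S$ with fibre $\Omega^{n-1}S$. Since $n-1\geq k+1$, we have $\pi_k(S)=\pi_{k-1}(S)=0$. The group is therefore $\pi_{k-1}(\Omega^{n-1}S)\cong\pi_{n+k-2}(S^{n-1})$, which is stable by the Freudenthal theorem and the same inequality.
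\end{proof}

\begin{proof}[Proof of Theorem \ref{gyr}]
The assertions about $\Gzero(N)$ are Lemma \ref{join}. Given $\tau$, put $\bar\tau(t)=\tau(t)^{-1}$. By (A), projecting $S\times D^k$ onto $S$ gives a homotopy equivalence $\Gtau(N)\to E_{\bar\tau}$.

The $J$-homomorphism is induced by the action of $O(n-1)$ on $S$ by based maps, and $\pi_{k-1}(O(n-1))\to\pi_{k-1}(O(n))$ is onto because $\pi_{k-1}(S)=0$. So the isomorphism in Lemma \ref{stem} carries the image of $\pi_{k-1}(O(n))$ into the image of $J$. Multiplying $\bar\tau$ by the fixed matrix $\tau(*)$ makes it a based map and does not change the order of its class. Hence $j_k[\bar\tau]=0$, and Proposition \ref{untwist} gives a $\Z[1/j_k]$-equivalence $\Gzero(N)\to E_{\bar\tau}\simeq\Gtau(N)$.

Finally, $\Sigma^kF$ is simply connected, so the exact sequence of homotopy groups shows that the fibration of Lemma \ref{join} remains a homotopy fibration after localization. Its total space may then be replaced by $\Gtau(N)$.
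\end{proof}

\section{A sphere bundle over a connected sum}\label{sec:bundle}

Take $\F$, $k$, $e$, $m$, $d$ and $N$ as in Theorem \ref{main}, so that $n=km\geq k+2$. Let $G=S^{k-1}$ be the group of unit scalars in $\F$, and regard $S$ as the boundary of the unit disc $D\subset\F^m$. Scalar multiplication defines
\[
\sigma\colon G\longrightarrow SO(n),\qquad\sigma(g)x=xg .
\]

\begin{lemma}\label{bundle}
There is a fibre bundle $G\to E_\sigma\to N\#\F P^m$ whose fibre inclusion is null homotopic. Hence $\Omega(N\#\F P^m)\simeq S^{k-1}\times\Omega E_\sigma$.
\end{lemma}

\begin{proof}
Consider the $G$-equivariant surjection
\[
D\times G\longrightarrow S^{n+k-1}\subset\F^m\times\F,\qquad(x,g)\mapsto\bigl(xg,\sqrt{1-|x|^2}\,g\bigr).
\]
It maps $S\times G$ to $S=S\times\{0\}$ by the scalar action, and it is a bijection between the complements of these subspaces. By compactness, it identifies the Hopf bundle $S^{n+k-1}\to\F P^m$ with the projection
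\[
(D\times G)\cup_{S\times G}S\longrightarrow D\cup_S\F P^{m-1}.
\]

Form the connected sum by replacing the disc $\frac12D$ in the base with $N_0$, and replace $\frac12D\times G$ in the total space with $N_0\times G$. This turns $D$ into $N_0$ with a collar added, which we identify with $N_0$. In this way $\partial N_0$ is identified with $S$, whichever gluing was used for the connected sum. We obtain a map
\[
E_\sigma=(N_0\times G)\cup_{S\times G}S\longrightarrow N_0\cup_S\F P^{m-1}=N\#\F P^m .
\]
It is a product over the interior of $N_0$ and agrees with the Hopf bundle over a neighbourhood of $\F P^{m-1}$, so it is a fibre bundle. The fibre over a point of $\F P^{m-1}$ lies in $S$, where it is null homotopic since $\pi_{k-1}(S)=0$. Now apply (B).
\end{proof}

The factor $m$ in the next proof is classical. It also appears in the calculation of Whitehead products in projective spaces by Barratt, James and Stein \cite{BJS}, which we do not need.

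\begin{lemma}\label{order}
We have $d[\sigma]=0$.
\end{lemma}

\begin{proof}
Let $\sigma_i(g)\in SO(n)$ multiply the $i$-th coordinate of $\F^m$ by $g$ on the right and fix the others. Then $\sigma(g)=\sigma_1(g)\cdots\sigma_m(g)$. Pointwise multiplication induces addition in $\pi_{k-1}(SO(n))$, so $[\sigma]=[\sigma_1]+\cdots+[\sigma_m]$. Each $\sigma_i$ is conjugate to $\sigma_1$ by a permutation of the coordinates, and this lies in the path-connected group $SO(n)$ because $k$ is even. Therefore $[\sigma]=m[\sigma_1]$. By Lemma \ref{stem}, $[\sigma_1]$ lies in a group of order $e$, and $e$ divides $dm$.
\end{proof}

\section{Proof of Theorem \ref{main} and an example}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{order} and Proposition \ref{untwist} give a $\Z[1/d]$-equivalence $\varphi\colon\Gzero(N)\to E_\sigma$. Using Lemmas \ref{join} and \ref{bundle}, form the composite
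\begin{align*}
S^{k-1}\times\Omega N_0\times\Omega\Sigma^kF&\simeq S^{k-1}\times\Omega\Gzero(N)\\
&\xrightarrow{1\times\Omega\varphi}S^{k-1}\times\Omega E_\sigma\simeq\Omega(N\#\F P^m).
\end{align*}
It is a bijection on path components, and on each component it induces isomorphisms on $\pi_i\otimes\Z[1/d]$ for all $i\geq1$. The components are simple spaces, so the composite is a homotopy equivalence after localization away from the primes dividing $d$. If $d=1$ it is already a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
For $N=\mathbb RP^{km}$, the manifold $N_0$ is the mapping cylinder of the double cover $S\to\mathbb RP^{km-1}$. So $F\simeq S^0$ and $\Omega N_0\simeq\Z/2\times\Omega S^{km-1}$. Substitute these into Theorem \ref{main}.
\end{proof}

\begin{remark}
The proofs apply unchanged when $N_0$ is the mapping cylinder of any map from $S$ to a connected $CW$-complex, with $N\#\F P^m$ read as $N_0\cup_S\F P^{m-1}$. In particular they give the version of Theorem \ref{main} for Poincar\'e duality complexes with a single top cell \cite[Theorem 1.4]{HT3}. They do not decide whether the localization is necessary when $d>1$.
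\end{remark}

\end{document}
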